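\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dH}{\partial_h}
\newcommand{\dV}{\partial_v}

\title{Detecting laminar 3-manifolds without efficient triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Agol and Li that one can decide
whether a 3-manifold contains an essential lamination, and whether it
has a Reebless foliation.
\end{abstract}

\maketitle

\section{Introduction}

The essential laminations of Gabai and Oertel \cite{GO} include both
incompressible surfaces and Reebless foliations, and they have similar
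consequences. A closed 3-manifold that contains one is irreducible and
is covered by $\RR^3$. Some hyperbolic manifolds have no Reebless
foliation \cite{RSS}, and some have no essential lamination at all
\cite{Fe}. One would therefore like to tell the two kinds of manifold
apart from a triangulation.

For incompressible surfaces this was done by Jaco and Oertel \cite{JO}.
Brittenham \cite{Br} showed that a laminar manifold contains a normal
essential lamination. Gabai \cite{Ga3} described the normalization, and
proved by a compactness argument that finitely many essential branched
surfaces suffice in an atoroidal manifold. Li \cite{Li} found a finite
certificate for the existence of an essential lamination. Building on
these results, Agol and Li \cite{AL} gave algorithms that detect
essential laminations and Reebless foliations. Theirs is the only proof
we know of; see also the recent discussion in \cite{LL}. They search for
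Li's certificate, and at the same time try to show that no branched
surface on a certain finite list carries a lamination. The hard part is
to compute the list. For this they use the one-efficient triangulations
of Jaco and Rubinstein, in which there are only finitely many normal
tori. They then isotope the lamination near each torus, and eliminate
disks of contact and monogons by further arguments. Small Seifert
fibered spaces are handled separately, by the classification of their
laminations.

We keep the two searches and compute the list differently. A branched
surface carrying an essential lamination is improved by splitting it
along the disks and annuli that lie between leaves. These may be
arbitrarily large, and we make no attempt to shrink them. However large
they are, the split branched surface and its exterior can be built from
a bounded number of pieces. So we list the abstract possibilities, and
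use the solution of the homeomorphism problem to find those that occur
in the manifold (Proposition~\ref{models}). One more splitting, to a
depth known in advance, removes all Reeb components
(Lemma~\ref{reeb}). The algorithm is given in Theorem~\ref{main}. It
works with any triangulation, never simplifies a normal lamination by
isotopy, and has no Seifert fibered case. The same list detects Reebless
foliations (Theorem~\ref{fol}).

Like Agol and Li, we rely on \cite{GO,Br,Li}, and for foliations on
\cite{Ga1,Ga3}. Our one additional tool is the homeomorphism algorithm,
which for closed manifolds depends on geometrization and was not
available to them. The bound on the number of pieces comes from the
familiar device of retriangulating a parallelity bundle, as in
\cite{La}. We use no result of \cite{AL}, and we point out the ideas
taken from it as they occur.

\section{Essential and laminar branched surfaces}

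As in \cite{AL}, $M$ is a closed, connected, orientable 3-manifold,
given by a triangulation. We call $M$ \emph{atoroidal} if it has no
embedded incompressible torus. For a lamination $\lambda$, let
$M_\lambda$ be the completion of $M-\lambda$ in the path metric. Then
$\lambda$ is \emph{essential} if no leaf is a sphere or a torus bounding
a solid torus, and $M_\lambda$ is irreducible with incompressible and
end-incompressible boundary \cite{GO}. Tildes denote lifts to the
universal cover.

A branched surface $B$ has a neighborhood $N$ fibered by intervals, with
$\partial N=\dH N\cup\dV N$. Its \emph{exterior} is $G=M-int(N)$. The
components of $\dV N$ are the \emph{cusp annuli}. A \emph{bubble} is a
component $D^2\times I$ of $G$ in which $\partial D^2\times I$ is the
only cusp annulus. We triangulate $B$ with its branch locus in the
1-skeleton. The fibers over a triangle form a \emph{prism}, and surfaces
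transverse to the fibers inherit triangulations. A branched surface is
specified by a subcomplex of a subdivision of $M$, with branching data,
so the branched surfaces in $M$ can be enumerated.

A lamination in $N$ transverse to the fibers is \emph{carried} by $B$,
and is \emph{fully carried} if it meets every fiber. In the latter case
we always thicken isolated leaves and slide along the fibers, so that
$\lambda$ contains $\dH N$ and misses the interior of $\dV N$. Then
\[ M_\lambda=G\cup E,\qquad G\cap E=\dV N, \]
where $E$ is the $I$-bundle whose fibers are the gaps of $\lambda$ in
the fibers of $N$.

A \emph{monogon} is a properly embedded disk in $G$ whose boundary
consists of a fiber of $\dV N$ and an arc in $\dH N$. A \emph{disk of
contact} is a disk in $N$, transverse to the fibers, with boundary in
$\dV N$. A \emph{Reeb lamination} is a sublamination of a Reeb foliation
of a solid torus with at least one planar leaf. Following \cite{GO}, $B$
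is \emph{essential} if
\begin{enumerate}
\item[(a)] $G$ is irreducible, and $\dH N$ is incompressible in $G$ and
has no sphere component;
\item[(b)] there is no monogon and no disk of contact;
\item[(c)] $B$ carries no Reeb lamination;
\item[(d)] $B$ fully carries a lamination.
\end{enumerate}

\begin{theorem}[Gabai--Oertel \cite{GO}; for (3) see also \cite{Oe}]
\label{GO}\leavevmode
\begin{enumerate}
\item A lamination is essential if and only if it is fully carried by an
essential branched surface.
\item If an essential $B$ fully carries $\lambda$, then $M$ is
irreducible, $\widetilde M\cong\RR^3$, the leaves of
$\widetilde\lambda$ are properly embedded planes, and no fiber of
$\widetilde N$ meets a leaf twice.
\item A closed surface carried by an essential $B$, fully or not, is
$\pi_1$-injective and has no sphere component.
\end{enumerate}
\end{theorem}

By (1) and (2), an essential lamination is covered by foliated boxes
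whose lifts meet each leaf in at most one plaque. Hence, for \emph{any}
branched surface carrying it:
\begin{equation}\label{eps}
\text{for some $\varepsilon>0$, no lifted fiber segment shorter than
$\varepsilon$ meets a leaf twice.}
\end{equation}

Call $B$ \emph{admissible} if it satisfies (a) and (b), and every closed
surface that it carries has $\chi<0$. By Theorem~\ref{GO}(3), in an
atoroidal manifold $B$ is essential if and only if it is admissible and
fully carries a lamination.

A \emph{sink disk} is a disk component of the complement of the branch
locus in $B$, such that the branch direction points inward along its
whole boundary. A bubble is \emph{trivial} if the interior of its
horizontal boundary projects injectively to $B$. In an atoroidal
manifold, call $B$ \emph{laminar} if it is admissible and has no sink
disk and no trivial bubble. This agrees with Li's definition, because
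his branched surfaces are essential \cite[Theorem 1 and Section 2]{Li}.

\begin{theorem}[Li {\cite[Theorem 1]{Li}}]\label{Li}
Let $M$ be atoroidal. Every laminar branched surface fully carries an
essential lamination. Every essential lamination is fully carried by a
laminar branched surface, possibly after splitting leaves.
\end{theorem}

\begin{theorem}[Brittenham \cite{Br}]\label{Br}
If $M$ contains an essential lamination, then it contains one that is
normal with respect to the given triangulation.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{Ku}, \cite[Theorem 6.1.6]{Ma}}]
\label{homeo}
One can decide whether two closed orientable 3-manifolds are
homeomorphic. Given two compact orientable irreducible 3-manifolds
bounded by incompressible tori, with a slope marked on each torus, one
can decide whether there is a homeomorphism respecting the slopes.
\end{theorem}

We also use the standard algorithms of normal surface theory
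\cite{JT,Ma}. They decide whether a 3-manifold is irreducible, whether
it is atoroidal, and whether a subsurface of its boundary is
incompressible. They also recognize solid tori and find their meridians.

\begin{lemma}\label{decide}
One can decide whether $B$ is admissible, and whether it is laminar.
\end{lemma}

\begin{proof}
First test (a), and suppose that it holds. Two copies of a monogon,
banded together along the cusp annulus, form a disk with boundary in
$\dH N$. This boundary must bound a disk in $\dH N$. So there is a
monogon exactly when some component of $G$ is a solid torus with a
single cusp annulus, which is longitudinal (compare
\cite[Proposition 4.2]{AL}). Closed carried surfaces, and those bounded
by the core of a given cusp annulus, correspond to the non-negative
integer solutions of linear systems \cite{FO}, on which $\chi$ is
linear. By integer programming, exclude first the closed ones with
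$\chi\ge0$ and then the bounded ones with $\chi\ge1$. Sink disks and
trivial bubbles are found by inspection.
\end{proof}

The next statement is \cite[Theorem 3.6]{AL}, and was also known to
Oertel. Here is a quick proof.

\begin{lemma}\label{compact}
There is a procedure that halts exactly when $B$ fully carries no
lamination.
\end{lemma}

\begin{proof}
For a simplex $s$ of $B$, let $I_s$ be a fiber over its interior. Call
the components of $I_s\cap\dV N$ \emph{cusp segments}. If $s$ is a face
of $t$, then $I_t$ limits onto a subinterval $I_{s,t}$ of $I_s$, bounded
by ends of $I_s$ or by cusp segments. Consider the following data.
\begin{itemize}
\item For each $s$, a linear order $X_s$, possibly empty, that contains
the cusp segments of $I_s$ as named elements in their natural order.
\item For each face $s$ of $t$, an order isomorphism from $X_t$ onto the
interval of $X_s$ that corresponds to $I_{s,t}$. These maps must respect
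the named elements and be compatible with composition.
\end{itemize}
Such data are the models of a finite list of first-order sentences. A
fully carried lamination gives a model, in which $X_s$ is its set of
gaps in $I_s$.

Conversely, if there is a model then there is a countable one. Let $K_s$
be the set of initial segments of $X_s$. This is a nonempty compact
ordered space that embeds in an interval. Each element of $X_s$ gives a
gap in $K_s$, and $K_t$ is identified with the part of $K_s$
corresponding to $I_{s,t}$. For each vertex $v$, embed $K_v$ in $I_v$ so
that each cusp segment lies in the gap that it names. Order-preserving
embeddings in an interval form a convex set, so these embeddings extend
over the edges and then over the triangles. The result is a fully
carried lamination.

By the completeness theorem, it now suffices to search for a derivation
of a contradiction from the sentences.
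\end{proof}

\section{Splitting along small components}

In this section and the next, $M$ is irreducible and atoroidal, except
in Theorem~\ref{main}. Let $B$ fully carry an essential lamination
$\lambda$. Then $\partial M_\lambda$ is an orientable surface whose
components are $\pi_1$-injective in $M$ and are not spheres.

\begin{definition}
A component of $E$ is \emph{small} if it is compact and each component
of its horizontal boundary has cyclic, possibly trivial, image in
$\pi_1M$. We say that $B$ is \emph{reduced for $\lambda$} if no
component of $E$ is small.
\end{definition}

When there are two horizontal boundary components they are homotopic, so
it is enough to test one. We make two observations.
\begin{enumerate}
\item[(A)] If a boundary curve of $\dH N$ bounds a disk in
$\partial M_\lambda$, then every component of $E$ that meets the
interior of this disk is small.
\item[(B)] Let $Y$ be a horizontal boundary component of a small
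component. Let $\widehat Y$ be the union of $Y$ and all disks in
$\partial M_\lambda$ bounded by curves of $\partial Y$. Then
$\widehat Y$ is $\pi_1$-injective with cyclic group, so it is a disk or
an annulus. In particular $Y$ is planar and has nonempty boundary.
\end{enumerate}
By (B), every small component meets a cusp annulus, so their union $E_0$
is compact. Removing $E_0$ from $N$ leaves the fibered neighborhood $N'$
of a branched surface $B'$, with exterior $G'=G\cup E_0$. We call $B'$
the \emph{reduction} of $B$ along $\lambda$. It is reduced for
$\lambda$. By (A), each $\widehat Y$ lies in $\dH N'$.

\begin{lemma}\label{reduced}
Suppose that $B$ is reduced for $\lambda$.
\begin{enumerate}
\item The components of $\dH N$ are $\pi_1$-injective in $M$ and are not
spheres, and $G$ is irreducible.
\item Orient a fiber $J$ of $\widetilde N$. For
$x\in J\cap\widetilde\lambda$, let $H(x)$ be the half-space behind the
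leaf through $x$. Then $H(x)$ strictly increases with $x$. In particular
$J$ meets no leaf twice, and there is no monogon.
\item There is no disk of contact.
\item If $B$ carries a Reeb lamination of a solid torus $V$, then every
fiber of $N$ meets $\partial V$ at most twice.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (A), a disk in $\partial M_\lambda$ bounded by a boundary curve
of $\dH N$ is itself a component of $\dH N$. So $\dH N$ is
$\pi_1$-injective in $\partial M_\lambda$, and hence in $M$. A sphere in
$int(G)$ bounds a ball that misses $\lambda$, and this ball misses $N$.

(2) We first show that the two ends of a gap lie on different leaves.
Suppose that both lie on a leaf $P$. Let $\widetilde E_1$ be the
component of $\widetilde E$ containing the gap, and let $E_1$ be its
image in $E$. Then all fibers of $\widetilde E_1$ have both ends on $P$.
If $E_1$ were noncompact, it would contain infinitely many gaps of a
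single fiber of $N$, contradicting \eqref{eps}. So $E_1$ is compact. The
bundle $\widetilde E_1$ is a product, since a vertical M\"obius band and
a disk in $P$ would form a projective plane in $\RR^3$. Its horizontal
boundary thus consists of two disjoint connected subsurfaces $Y_0,Y_1$
of $P$. Let $\Gamma<\pi_1M$ be the subgroup preserving each of them. The
compact subsurface $Y_0/\Gamma$ carries the whole fundamental group of
the orientable surface $P/\Gamma$, so its complementary regions are
disks and annuli. One of these contains $Y_1/\Gamma$, which also carries
the whole group. So $\Gamma$ is cyclic and $E_1$ is small, a
contradiction.

Now let $x<y$ be the ends of a gap, or be closer than $\varepsilon$. The
leaves through $x$ and $y$ are distinct, and $[x,y]$ meets them only at
its ends. So $H(x)\subsetneq H(y)$. Any two points of
$J\cap\widetilde\lambda$ are joined by finitely many such steps.

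(3) and (4). Let $Q$ be a ball or a solid torus whose boundary is
carried by $B$. Suppose that each component of $G$ inside $Q$ has
trivial image in $\pi_1M$. By (1), these components are bubbles. So the
line field tangent to the fibers extends over $Q$. It is orientable on
$\partial Q$, and $\pi_1\partial Q\to\pi_1Q$ is onto. Hence it can be
oriented on $Q$, pointing inward along $\partial Q$.

If $Q$ is a ball, this contradicts the Poincar\'e--Hopf theorem. So $B$
carries no sphere, and hence no closed surface with $\chi>0$. If there
were a disk of contact, then by (1) a boundary curve of its cusp annulus
would bound a disk component of $\dH N$. The weights of the two disks
would add up to a closed carried surface with $\chi=2$. This proves (3).

In (4) we may take $Q=V$, because the complementary regions of a Reeb
lamination in $V$ are simply connected. A fiber that enters $V$ then
cannot leave it, and so no fiber meets $\partial V$ three times.
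\end{proof}

Thus a reduced branched surface is essential unless it carries a Reeb
lamination. A bound like (4) appears in \cite[Remark 4.5(2)]{AL}.

\begin{definition}
Two branched surfaces are \emph{similar} if there are a fiber-preserving
homeomorphism between their neighborhoods and a homeomorphism between
their exteriors, and the two agree on the cusp annuli. They need not
agree on the horizontal boundary.
\end{definition}

Similarity preserves admissibility. Suppose that $B^*\subset M$ is
similar to $B$. Then $\lambda$ is transplanted to a lamination
$\lambda^*$ fully carried by $B^*$, with the same leaves and with
$M_{\lambda^*}\cong M_\lambda$. No leaf is a sphere or a torus, so
$\lambda^*$ is essential. Smallness can be tested in
$\partial M_\lambda$. So if $B$ is reduced for $\lambda$, then $B^*$ is
reduced for $\lambda^*$.

\begin{proposition}\label{models}
Given $B\subset M$, one can compute a finite set $\mathcal R(B)$ of
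branched surfaces in $M$ with the following property. The reduction of
$B$ along any essential lamination that it fully carries is similar to a
member of $\mathcal R(B)$.
\end{proposition}

\begin{proof}
Let $\lambda$, $E_0$, $N'$ and $G'$ be as above. ``Bounded'' will mean
bounded by a number computable from $B$.

\smallskip\noindent\textbf{Step 1: the pieces.}
The bundle $E_0$ cuts the prisms of $N$ into \emph{slabs}, whose union
is $N'$. Call a slab \emph{outer} if it meets $\partial N$, and
\emph{inner} otherwise. A prism meets $\partial N$ in its top, its
bottom, and a known number of pieces of cusp annuli. Each of these meets
at most two of its slabs. So the number $b$ of outer slabs is bounded.

Each vertical face of an inner slab is a whole vertical face of another
slab. Glue the inner slabs to one another along such faces. This gives
an $I$-bundle over a compact surface $\Sigma$ with at most $3b$ boundary
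edges. The interior of its horizontal boundary embeds in $\dH E_0$. By
(B), that horizontal boundary is therefore planar and has no closed
component. So $\Sigma$ has at most $3b$ components, and
$\chi(\Sigma)\ge-3b$. Retriangulate $\Sigma$ with a bounded number of
triangles, keeping its boundary edges.

Now $N'$ is assembled from a bounded number of prisms. Among them are
the outer slabs, which record how $N'$ meets $G$. So there are finitely
many possibilities for $N'$, together with the position of $N'\cap G$ in
$\partial N'$ and in $\partial G$, and we can list them. We can also
list the possibilities for $G'$, since $E_0$ has planar horizontal
boundary and is attached to $G$ along cusp annuli.

For each pair $N^\sharp,G^\sharp$ from these lists, extend the given
identification along $N^\sharp\cap G$ to one homeomorphism
$\partial N^\sharp\to\partial G^\sharp$, if this is possible. Call the
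resulting closed manifold $M^\sharp=N^\sharp\cup G^\sharp$ a
\emph{model}. For each $\lambda$ there are a model, a fiber-preserving
homeomorphism $N^\sharp\to N'$ that is the identity on $N^\sharp\cap G$,
and a homeomorphism $G^\sharp\to G'$ that is the identity on $G$.

\smallskip\noindent\textbf{Step 2: the gluing.}
On the boundary, these two homeomorphisms differ by a homeomorphism
$\psi$ of $\partial G'$ supported in $\dH E_0$. The part of $\psi$
supported in a component $Y$ is supported in the disk or annulus
$\widehat Y\subset\dH N'$. So it is isotopic in $\widehat Y$ to the
identity, or to a power of the Dehn twist about a boundary curve of the
annulus $\widehat Y$. Hence we may take $\psi$ to be a product of twists
about boundary curves of $\dH N$ that are homotopically nontrivial in
$M$.

Any set of boundary curves of $\dH N$, pushed slightly into $\dH N$ and
then into $G$, gives a link in $G$ framed by $\partial G$. Call these
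finitely many framed links \emph{cusp links}. Each lies both in $M$ and
in every model. Let $C$ be the cusp link given by the twisting curves.
Each twist extends over the exterior of $C$ in $G'$, as a twist along an
annulus that runs from the curve to $C$. Therefore the exteriors of $C$
in $M^\sharp$ and in $M$ are homeomorphic, respecting the framings. If
$C$ is nonempty, then this exterior is irreducible, because no component
of $C$ lies in a ball. It is not a solid torus, because
$\widetilde M\cong\RR^3$. So its boundary is incompressible.

\smallskip\noindent\textbf{Step 3: the list.}
Go through all pairs consisting of a model $M^\sharp$ and a cusp link
$C$. If $C$ is nonempty, discard the pair unless both exteriors of $C$
are irreducible with incompressible boundary. Use Theorem~\ref{homeo} to
decide whether there is a homeomorphism $h$ from the exterior in
$M^\sharp$ to the exterior in $M$ that respects the framings. If so,
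find one by searching through subdivisions, and put the branched surface
with neighborhood $h(N^\sharp)$ into $\mathcal R(B)$.

The exterior of this branched surface is obtained from $G^\sharp$ by
surgery on $C$, along slopes that meet the framings once. Since $C$ is
parallel into the horizontal boundary, such a surgery does not change
$G^\sharp$ relative to its cusp annuli. So the branched surface is
similar to the one in the model. By Step 2, the model belonging to
$\lambda$ passes the test for some $C$.
\end{proof}

\section{Listing essential branched surfaces}

It remains to remove Reeb laminations. Their tori have bounded size by
Lemma~\ref{reduced}(4), so we can say in advance how far to split.

\begin{lemma}\label{reeb}
Given $B\subset M$, one can compute a finite set $\mathcal S(B)$ of
splittings of $B$ with the following property. If $B$ is reduced for
$\lambda$, then some $B_1\in\mathcal S(B)$ fully carries $\lambda$, and
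the reduction of $B_1$ along $\lambda$ is essential.
\end{lemma}

\begin{proof}
A carried surface is determined by its weights. So we can list the tori
$T$ carried by $B$ that meet each fiber at most twice. For each such
$T$, each solid torus $V$ that it bounds, and each triangle of $T$,
choose a loop in $T$ that starts in this triangle, avoids the vertices,
and is homotopic in $T$ to a meridian of $V$. Let $n$ exceed the number
of edge crossings of each of these loops.

Given $\lambda$, let $S$ be the base surface of $E$. Take the triangles
of $S$ that can be reached from $\partial S$ by crossing at most $n$
edges, and a thin regular neighborhood of their union. Removing from $N$
the part of $E$ over this neighborhood gives a splitting $B_1$ that
fully carries $\lambda$. The number of triangles is bounded in terms of
$B$ and $n$, and the splitting is determined by how they are glued and
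how they are stacked in the fibers. Let $\mathcal S(B)$ be the finite
set of all splittings given by such data.

Let $B_2$ be the reduction of $B_1$ along $\lambda$, and write $N_1,N_2$
for the neighborhoods. By Lemma~\ref{reduced}, we need only show that
$B_2$ carries no Reeb lamination. Suppose that it carries one, in a
solid torus $V$ with boundary $T\subset int(N_2)$. Since $B$ carries it
too, $T$ is on our list by Lemma~\ref{reduced}(4).

From a triangle of $T$, follow the fibers of $N$ in the direction that
points out of $V$. They end on a horizontal face of a prism, which we
call the \emph{ceiling} of the triangle. For some triangle $t$, they
reach the ceiling without meeting $T$ again. Otherwise $M-int(V)$ would
be a twisted $I$-bundle over a Klein bottle, and $M$ would be double
covered by a union of two solid tori, contrary to
$\widetilde M\cong\RR^3$. Let $m$ be the meridian loop chosen for $t$,
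and lift it to a closed loop $\widetilde m$.

The ceiling of each triangle crossed by $\widetilde m$ lies in a leaf of
$\widetilde\lambda$. It determines the half-space of that leaf from
which the fibers arrive. Among these finitely many half-spaces choose a
minimal one, and let $P$ be its boundary leaf. Starting on the
corresponding ceiling, travel in $P$ above $\widetilde m$ for one
circuit.

We start on $\dH\widetilde N$ and cross fewer than $n$ edges. So we stay
on $\dH\widetilde N_1\subset\dH\widetilde N_2$, and never meet a lift of
$T$. Nor can a cusp annulus separate us from $\widetilde m$. If it did,
the next ceiling would lie strictly between $\widetilde m$ and $P$ in a
fiber, and by Lemma~\ref{reduced}(2) it would give a smaller half-space.
So we complete the circuit. Since $P$ meets no fiber twice, we end where
we began.

This path projects to a loop $m'\subset\dH N_2$, joined to $m$ by a
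family of fiber segments. The number of points in which a segment meets
$T$ is constant in the family, because $T$ is closed, is transverse to
the fibers, and misses $m'$. Over $t$, the only such point is the
initial one. So $m$ is homotopic to $m'$ in $M-int(V)$. By
Lemma~\ref{reduced}(1), applied to $B_2$, the loop $m'$ is
null-homotopic in its component of $\dH N_2$. This component misses $T$,
so it lies outside $V$. By Dehn's lemma, the meridian of $V$ bounds a
disk outside $V$. Then $M$ contains a nonseparating sphere, a
contradiction.
\end{proof}

\begin{proposition}\label{list}
One can compute a finite set $\mathcal B$ of admissible branched
surfaces in $M$ with the following property. For every normal essential
lamination $\lambda$, some member of $\mathcal B$ is reduced for an
essential lamination $\lambda^*$ with $M_{\lambda^*}\cong M_\lambda$.
\end{proposition}

\begin{proof}
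Merging normal disks of the same type gives a finite computable set
$\mathcal B_0$ of branched surfaces, one of which fully carries any
given normal lamination \cite{FO}. Let $\mathcal B$ consist of the
admissible members of $\mathcal R(\mathcal S(\mathcal R(\mathcal B_0)))$.

By Proposition~\ref{models}, some member of $\mathcal R(\mathcal B_0)$
is reduced for a transplant of $\lambda$. By Lemma~\ref{reeb}, some
member of $\mathcal S(\mathcal R(\mathcal B_0))$ fully carries this
transplant and has an essential, hence admissible, reduction along it.
By Proposition~\ref{models} again, that reduction is similar to a member
of $\mathcal B$.
\end{proof}

\begin{theorem}[Agol--Li]\label{main}
It is decidable whether a closed orientable 3-manifold contains an
essential lamination.
\end{theorem}

\begin{proof}
If $M$ is reducible, the answer is no. If $M$ is irreducible and
contains an incompressible torus, the answer is yes. Otherwise run two
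searches in parallel. The first enumerates branched surfaces in $M$ and
halts on finding a laminar one (Lemma~\ref{decide}). By
Theorem~\ref{Li}, it halts exactly when $M$ contains an essential
lamination.

The second applies Lemma~\ref{compact} to each member of $\mathcal B$,
and halts when all of them have been shown to fully carry no lamination.
A lamination fully carried by a member of $\mathcal B$ is essential, by
Theorem~\ref{GO}(1). If $M$ contains an essential lamination, then some
member fully carries one, by Theorem~\ref{Br} and
Proposition~\ref{list}. So the second search halts exactly when $M$
contains no essential lamination.
\end{proof}

\section{Detecting Reebless foliations}

Foliations need not be co-orientable. We call one \emph{Reebless} if its
co-orientation cover has no Reeb component. For sutured manifolds we
refer to \cite{Ga1}. As in \cite[Section 5]{AL}, the plan is to remove
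$I$-bundles from the exteriors of the listed branched surfaces, and to
test what remains for tautness. Until Theorem~\ref{fol}, $M$ is
irreducible and atoroidal.

Let $X$ be the exterior of an admissible branched surface, or be
$M_\lambda$ for an essential lamination, in which case
$\dH X=\partial X$. An annulus in $X$ with boundary in $\dH X$ is
\emph{essential} if it is incompressible and is not parallel into
$\dH X$. Cutting along it creates two new vertical boundary annuli. We
call $X$, or a piece of $X$, \emph{fillable} if finitely many disjoint
essential annuli cut it into $I$-bundles and compact taut sutured
manifolds, whose sutures are the vertical boundary annuli.

We use the following facts about characteristic submanifolds
\cite{JS,Jo}; for $M_\lambda$ see also \cite{GK}. Consider $I$-bundles
in $X$ with horizontal boundary in $\dH X$ and essential frontier, each
of whose components is a component of $X$, or is noncompact, or has base
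with $\chi<0$. Up to isotopy there is a unique maximal one, $Z$. The
closure of $X-Z$ is compact, and we call it the \emph{core} $c(X)$.
Disjoint essential annuli can be isotoped so that each is vertical in
$Z$ or lies in the core. An essential annulus in the core is parallel to
a vertical boundary annulus, or is vertical in one of the characteristic
solid tori. So the core has only finitely many systems of such annuli,
up to isotopy and parallel copies. For compact $X$, all of this can be
computed \cite[Section 8]{JT}, \cite[Section 6.4]{Ma}.

\begin{theorem}[Gabai]\label{Gabai}\leavevmode
\begin{enumerate}
\item {\rm\cite[Theorem 4.4]{Ga3}} If $M$ has a Reebless foliation, then
it contains a normal essential lamination $\lambda$ with $M_\lambda$
fillable.
\item {\rm\cite[Theorems 4.2 and 5.1]{Ga1}} A taut sutured manifold
$(P,\gamma)$ with $H_2(P,\gamma)\ne0$ has a Reebless foliation that is
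tangent to $R(\gamma)$ and restricts to a suspension on each suture.
\end{enumerate}
\end{theorem}

In (1), $\lambda$ is obtained from the foliation by splitting leaves
open, which creates $I$-bundles, and possibly evacuating a taut sutured
manifold. This is the form in which \cite{AL} uses the theorem. The
homological condition in (2) holds for all our taut pieces. Indeed
$[R_+]\ne0$, since either $R_+$ has boundary or $\partial P$ consists of
surfaces of positive norm.

\begin{lemma}\label{core}
If an admissible $B$ is reduced for $\lambda$, and $M_\lambda$ is
fillable, then $c(G)$ is fillable. For admissible $B$, there is a
procedure that halts exactly when $c(G)$ is not fillable.
\end{lemma}

\begin{proof}
No component of $E$ is small, so the union of $E$ and the bubbles is one
of the $I$-bundles considered above. Hence $c(M_\lambda)=c(G)$. Isotope
the annuli that show $M_\lambda$ to be fillable off the frontier of $Z$,
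and cut along this frontier too. The $I$-bundle pieces are cut into
$I$-bundles.

Let $P$ be a taut piece, and let $Z_0$ be a component of $Z\cap P$
adjacent to a frontier annulus. We claim that the fibers of $Z_0$ run
from $R_+$ to $R_-$. This is clear if $Z_0$ contains a suture. Otherwise
$Z_0$ is a compact component of $Z$, and its base has $\chi<0$. If
$\dH Z_0$ lay in $R_+$, say, then replacing it by the frontier of $Z_0$
would lower the norm of $R_+$ in its homology class. This proves the
claim. So the frontier annuli in $P$ are product annuli, and cutting
along them preserves tautness \cite[Lemma 3.12]{Ga1}. Thus the core is
fillable.

For the procedure, go through the finitely many systems of annuli in
$c(G)$. For each, look for a piece that is not an $I$-bundle and is not
taut for any co-orientation of its horizontal boundary. The pieces are
irreducible with incompressible horizontal boundary. So a failure of
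tautness is witnessed by a surface of smaller norm, which a search will
find.
\end{proof}

\begin{lemma}\label{fill}
If an admissible $B$ fully carries a lamination $\lambda$, and $c(G)$ is
fillable, then $M$ has a Reebless foliation.
\end{lemma}

\begin{proof}
Cut $M_\lambda$ along the vertical boundary of $c(G)$, and along annuli
that show $c(G)$ to be fillable. The pieces are $I$-bundles and taut
sutured manifolds. Foliate the former transversely to their fibers, and
the latter by Theorem~\ref{Gabai}(2). Each side of each cutting annulus
receives the suspension of a homeomorphism of $I$. We make the two sides
agree by a variant of Gabai's infinite repetition trick \cite{Ga2}.

Let $\mathcal X$ be the finite set of these homeomorphisms, closed up
under inversion and reflection. Let $\omega$ fix the standard Cantor set
and act on each gap as a member of $\mathcal X$, with each member used
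on a dense set of gaps. By a back-and-forth argument, the conjugacy
class of $\omega$ depends only on $\mathcal X$. So $\omega$ is conjugate
to its inverse, to its reflection, and to the concatenation
$\omega*f*\omega$ for each $f\in\mathcal X$. Like any increasing
homeomorphism of $I$, it is also conjugate to its positive powers. Being
conjugate to its square, it is a commutator.

Let $Y$ be a horizontal boundary component of a piece, with
$\partial Y\neq\emptyset$. The curves of $\partial Y$ bound no disks in
$\dH N$, and $B$ has no disk of contact, so $Y$ is not a disk. If $Y$ is
compact with one boundary curve, then it has positive genus. Otherwise
some homomorphism $\pi_1Y\to\ZZ$ is nonzero on every boundary curve. In
either case $Y\times I$ has a foliation transverse to the fibers, with
holonomy conjugate to $\omega$ along every boundary curve. Attach such a
collar along each $Y$. The pieces are unchanged topologically, and each
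side of each cutting annulus now has holonomy conjugate to $\omega$. So
the foliations glue together. Outside a compact part of $M_\lambda$ the
result is transverse to the fibers of $E$, so it extends $\lambda$ to a
foliation of $M$.

Suppose that $V$ is a Reeb component, in the co-orientation cover if
necessary. As $B$ carries no torus, $V$ misses $\lambda$. If $V$ met a
cutting annulus, it would do so in a subannulus with the co-orientation
pointing inward along both boundary circles, or outward along both. This
does not happen in a suspension. So $V$ lies in one piece, but the
pieces are Reebless.
\end{proof}

\begin{theorem}[Agol--Li]\label{fol}
It is decidable whether a closed orientable 3-manifold has a Reebless
foliation.
\end{theorem}

\begin{proof}
By \cite{No,Ro} and Reeb stability, a reducible $M$ has one exactly when
it is $S^2\times S^1$ or $\RR P^3\#\RR P^3$. If $M$ is irreducible and
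contains an incompressible torus, then it has one. To see this, cut
along the torus, take taut foliations that meet the boundary in
suspensions \cite[Theorem 5.5]{Ga1}, and spin them around the torus. In
the remaining case we again run two searches.

The first looks for a laminar branched surface whose exterior is an
$I$-bundle. If it finds one, then $M$ has a Reebless foliation, by
Theorem~\ref{Li} and Lemma~\ref{fill}. Conversely, splitting open leaves
of a Reebless foliation gives an essential lamination $\lambda$ for
which $M_\lambda$ is an $I$-bundle. Take a laminar branched surface
fully carrying it. By Theorem~\ref{GO}(2), each cusp annulus either
bounds a bubble or is essential in $M_\lambda$. Essential annuli in an
$I$-bundle can be isotoped to be vertical. So the exterior is an
$I$-bundle, and the search halts.

The second search halts when each $B\in\mathcal B$ has been shown either
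to fully carry no lamination (Lemma~\ref{compact}) or to have a core
that is not fillable (Lemma~\ref{core}). If $M$ has no Reebless
foliation, then it halts, by Lemma~\ref{fill}. If $M$ has one, then it
does not halt, by Theorem~\ref{Gabai}(1), Proposition~\ref{list} and
Lemma~\ref{core}.
\end{proof}

\section{Conclusion}

Our list accounts for normal essential laminations only up to
similarity. That is all the two decision problems need, but it does not
recover the finiteness up to isotopy in \cite[Theorem 6.5]{Ga3} or
\cite[Lemma 4.4]{AL}. Like the original algorithm, ours comes with no
estimate of its running time, because nothing bounds the length of the
two searches. We end with two questions.

\begin{enumerate}
\item Can the parallelity argument of Proposition~\ref{models} be
applied to Li's splitting process, so as to bound the size of a smallest
laminar branched surface? This would make the second search unnecessary.
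\item Can the homeomorphism algorithm be removed from
Proposition~\ref{models}, by directly bounding the area of small
components that realize a given model?
\end{enumerate}

\begin{thebibliography}{RSS}

\bibitem[AL]{AL} I. Agol and T. Li, \emph{An algorithm to detect laminar
3-manifolds}, Geom. Topol. 7 (2003), 287--309.

\bibitem[Br]{Br} M. Brittenham, \emph{Essential laminations and Haken
normal form}, Pacific J. Math. 168 (1995), 217--234.

\bibitem[Fe]{Fe} S. Fenley, \emph{Laminar free hyperbolic 3-manifolds
and the Weeks manifold}, Comment. Math. Helv. 82 (2007), 247--321.

\bibitem[FO]{FO} W. Floyd and U. Oertel, \emph{Incompressible surfaces
via branched surfaces}, Topology 23 (1984), 117--125.

\bibitem[Ga1]{Ga1} D. Gabai, \emph{Foliations and the topology of
3-manifolds}, J. Differential Geom. 18 (1983), 445--503.

\bibitem[Ga2]{Ga2} D. Gabai, \emph{Taut foliations of 3-manifolds and
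suspensions of $S^1$}, Ann. Inst. Fourier 42 (1992), 193--208.

\bibitem[Ga3]{Ga3} D. Gabai, \emph{Essential laminations and Kneser
normal form}, J. Differential Geom. 53 (1999), 517--574.

\bibitem[GK]{GK} D. Gabai and W. Kazez, \emph{Group negative curvature
for 3-manifolds with genuine laminations}, Geom. Topol. 2 (1998),
65--77.

\bibitem[GO]{GO} D. Gabai and U. Oertel, \emph{Essential laminations in
3-manifolds}, Ann. of Math. 130 (1989), 41--73.

\bibitem[JO]{JO} W. Jaco and U. Oertel, \emph{An algorithm to decide if
a 3-manifold is a Haken manifold}, Topology 23 (1984), 195--209.

\bibitem[JS]{JS} W. Jaco and P. Shalen, \emph{Seifert fibered spaces in
3-manifolds}, Mem. Amer. Math. Soc. 21 (1979), no. 220.

\bibitem[JT]{JT} W. Jaco and J. Tollefson, \emph{Algorithms for the
complete decomposition of a closed 3-manifold}, Illinois J. Math. 39
(1995), 358--406.

\bibitem[Jo]{Jo} K. Johannson, \emph{Homotopy equivalences of
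3-manifolds with boundaries}, Lecture Notes in Math. 761, Springer,
1979.

\bibitem[Ku]{Ku} G. Kuperberg, \emph{Algorithmic homeomorphism of
3-manifolds as a corollary of geometrization}, Pacific J. Math. 301
(2019), 189--241.

\bibitem[La]{La} M. Lackenby, \emph{The efficient certification of
knottedness and Thurston norm}, Adv. Math. 387 (2021), 107796.

\bibitem[LL]{LL} L. Q. Li, \emph{Finiteness of singular orbits of
pseudo-Anosov flows}, arXiv:2608.11377.

\bibitem[Li]{Li} T. Li, \emph{Laminar branched surfaces in 3-manifolds},
Geom. Topol. 6 (2002), 153--194.

\bibitem[Ma]{Ma} S. Matveev, \emph{Algorithmic topology and
classification of 3-manifolds}, second edition, Springer, 2007.

\bibitem[No]{No} S. P. Novikov, \emph{Topology of foliations}, Trans.
Moscow Math. Soc. 14 (1965), 268--304.

\bibitem[Oe]{Oe} U. Oertel, \emph{Incompressible branched surfaces},
Invent. Math. 76 (1984), 385--410.

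\bibitem[RSS]{RSS} R. Roberts, J. Shareshian and M. Stein,
\emph{Infinitely many hyperbolic 3-manifolds which contain no Reebless
foliation}, J. Amer. Math. Soc. 16 (2003), 639--679.

\bibitem[Ro]{Ro} H. Rosenberg, \emph{Foliations by planes}, Topology 7
(1968), 131--138.

\end{thebibliography}

\end{document}
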